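\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Injective dimension via prime avoidance]{The injective dimension of $F$-finite $F$-modules and holonomic $D$-modules via prime avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Switala and Zhang proved that $\injdim_R M \geq \dim \Supp_R M - 1$ for holonomic $D$-modules over formal power series rings in characteristic zero and for $F$-finite $F$-modules over noetherian regular rings in characteristic $p$. We deduce both cases from prime avoidance and the description of depth in terms of $\Ext$. The argument shows that the inequality holds for every countably generated module over a complete noetherian local ring.
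\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lyubeznik showed that the inequality
\begin{equation}\label{upper}
\injdim_R M \leq \dim \Supp_R M
\end{equation}
is satisfied by all $D$-modules over a formal power series ring with coefficients in a field of characteristic zero \cite[Theorem 2.4(b)]{Lyu93}, and by all $F$-modules over a noetherian regular ring of characteristic $p>0$ \cite[Theorem 1.4]{Lyu97}. Switala and Zhang \cite[Theorems 6.2 and 7.2]{SZ} proved that under the usual finiteness hypotheses the two sides differ by at most one. The purpose of this note is to give a short, elementary proof of their theorem.

\begin{mainthm}[Theorems \ref{D theorem} and \ref{F theorem}]
Suppose that either
\begin{enumerate}[(a)]
\item $R = k[[x_1, \ldots, x_n]]$ for a field $k$ of characteristic zero, and $M$ is a holonomic $D$-module; or
\item $R$ is a noetherian regular ring of characteristic $p>0$, and $M$ is an $F$-finite $F$-module.
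\end{enumerate}
Then $\injdim_R M \geq \dim \Supp_R M - 1$.
\end{mainthm}

The question of when \eqref{upper} is an equality was raised for local cohomology modules by Hellus \cite{Hel}. Over polynomial rings in characteristic zero, equality was established by Puthenpurakal \cite{Put14} for local cohomology modules and by Zhang \cite{Zha} for holonomic modules. Zhang also treated $F$-finite $F$-modules over regular algebras of finite type over an infinite field. Dorreh \cite{Dor} proved the lower bound in case (b) for local rings, and for the modules $H^i_I(R)_f$ over regular local rings of equal characteristic zero. More recently, Islam \cite{Isl} adapted the method of \cite{SZ} to Lyubeznik functors over differentiably admissible algebras.

The proofs of the lower bound known to us, those in \cite{Dor,Isl,SZ}, share a strategy. One shows that an injective hull $E(R/\fp)$ occurring in the last term of the minimal injective resolution of $M$ inherits a finiteness property from the local cohomology of $M$. One then determines which injective hulls can have that property, and concludes by an induction over localizations of $R$. In \cite{SZ} this takes the stability of holonomicity and $F$-finiteness under local cohomology, the finiteness theorems for length and for associated primes, Hartshorne--Lichtenbaum vanishing, and an extension of \eqref{upper} to localizations.

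Our proof needs none of these results, and it does not use local cohomology or \eqref{upper}. Over a local ring, we write $M$ as a union of finitely generated submodules $M_0 \subseteq M_1 \subseteq \cdots$. Given $0\leq t < \dim \Supp_R M$, we find a prime $\fq$ at which $M_0$ has depth $t$ and every $M_j/M_{j-1}$ has depth at least $t$. The nonzero module $\Ext^t_R(R/\fq, M_0)_{\fq}$ then embeds in $\Ext^t_R(R/\fq, M)_{\fq}$. The only obstacle is that there are infinitely many conditions on $\fq$. In case (a), the completeness of $R$ lets us meet countably many conditions at once. In case (b), the flatness of Frobenius reduces them to two. As a by-product, we answer \cite[Question 7.3]{SZ} affirmatively (Corollary \ref{question}).

The tools are classical. Countable prime avoidance is due to Burch \cite{Bur}, and its proof by Baire's theorem to Sharp and V\'amos \cite{SV}. The sequences in Lemma \ref{good prime} are filter-regular sequences in the sense of Cuong, Schenzel and Trung \cite{CST}, and the filtration in section \ref{F section} is the one given by a root in Lyubeznik's theory \cite[\S 2]{Lyu97}. Countable prime avoidance has been applied to associated primes of local cohomology by Puthenpurakal \cite{Put16}. Whelan \cite{Whe} uses it, much as we do in Lemma \ref{good prime}, to choose sequences that are regular on countably many modules simultaneously.

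Section \ref{prelim} recalls the definitions, and section \ref{depth section} contains the part of the argument common to both cases. Cases (a) and (b) are completed in sections \ref{D section} and \ref{F section}.

\section{Preliminaries}\label{prelim}

All rings other than $D$ are commutative and noetherian. For a finitely generated $R$-module $L$ we write $\dim L$ for $\dim \Supp_R L$. The zero module has dimension and injective dimension $-\infty$, and depth $+\infty$.

\subsection{$D$-modules}\label{D prelim}
Let $R = k[[x_1, \ldots, x_n]]$ with $k$ a field of characteristic zero. The ring $D$ of $k$-linear differential operators on $R$ is spanned, as a left $R$-module, by the monomials $\partial^{\alpha}$ in the partial derivatives, where $\alpha \in \mathbb{N}^n$. A holonomic $D$-module is by definition a finitely generated left $D$-module satisfying a dimension condition \cite[Chapter 3]{Bjo}. We will use only the finite generation.

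\subsection{$F$-modules}\label{F prelim}
Let $R$ be a regular ring of characteristic $p>0$, and let $F = F_R$ be extension of scalars along the Frobenius map $r \mapsto r^p$. This functor preserves finite generation, commutes with direct limits and localization, and takes multiplication by $y \in R$ to multiplication by $y^p$. It is exact, because the Frobenius map of a regular ring is flat \cite{Kun}.

An \emph{$F$-module} is an $R$-module $M$ together with an isomorphism $\theta\colon M \to F(M)$. It is \emph{$F$-finite} if there are a finitely generated $R$-module $N$ and an $R$-linear map $\beta\colon N \to F(N)$ such that
\[
M = \varinjlim \bigl( N \xrightarrow{\ \beta\ } F(N) \xrightarrow{F(\beta)} F^2(N) \longrightarrow \cdots \bigr)
\]
and $\theta$ is the direct limit of the maps $F^j(\beta)$ \cite[Definitions 1.1, 1.9 and 2.1]{Lyu97}. In terms of the canonical maps $\iota_j\colon F^j(N) \to M$, the last condition reads
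\begin{equation}\label{shift}
\theta \circ \iota_{j+1} = F(\iota_j) \qquad (j \geq 0).
\end{equation}
Localizing these data shows that $M_{\fp}$ is then an $F$-finite $F$-module over $R_{\fp}$ for each prime $\fp$.

\subsection{Depth and Bass numbers}\label{depth prelim}
Let $L$ be a finitely generated module over a local ring $(R,\fm)$. We call a sequence $y_1, \ldots, y_t \in \fm$ \emph{regular} on $L$ if each $y_i$ acts injectively on $L/(y_1, \ldots, y_{i-1})L$; here $L=0$ is allowed. If $L \neq 0$, all maximal regular sequences on $L$ have the same length, namely
\begin{equation}\label{rees}
\depth L = \inf\{\, i : \Ext^i_R(R/\fm, L) \neq 0 \,\}
\end{equation}
\cite[Theorem 16.7]{Mat}. The depth of a localization $L_{\fq}$ is always taken over $R_{\fq}$.

Now let $M$ be any module over a ring $R$, and let $\fq$ be a prime with residue field $\kappa(\fq)$. The \emph{Bass number} $\mu^i(\fq, M)$ is the dimension over $\kappa(\fq)$ of
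\[
\Ext^i_{R_{\fq}}(\kappa(\fq), M_{\fq}) \cong \Ext^i_R(R/\fq, M)_{\fq}.
\]
Resolving $R/\fq$ by finitely generated free modules gives this isomorphism, and also shows that both sides commute with direct limits in $M$. In particular, $\mu^t(\fq, M) > 0$ implies $\injdim_R M \geq t$.

\section{Depth in ascending unions}\label{depth section}

We start with the form of prime avoidance that we need, and recall its proof.

\begin{lem}[\cite{Bur,SV}]\label{avoidance}
Let $\mathcal{P}$ be a countable set of non-maximal primes of a local ring $(R,\fm)$. If $\mathcal{P}$ is finite or $R$ is complete, then some element of $\fm$ lies in no member of $\mathcal{P}$.
\end{lem}

\begin{proof}
The finite case is ordinary prime avoidance. If $R$ is complete, then $\fm$ is a complete metric space in the $\fm$-adic metric. Each $\fp \in \mathcal{P}$ is closed in $\fm$ by Krull's intersection theorem. It has empty interior, since a prime containing a coset $a + \fm^r$ contains $\fm^r$ and so equals $\fm$. By Baire's category theorem, the members of $\mathcal{P}$ do not cover $\fm$.
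\end{proof}

\begin{lem}\label{good prime}
Let $L_0, L_1, \ldots$ be a sequence of finitely generated modules over a local ring $(R,\fm)$. Assume that the sequence is finite or that $R$ is complete. If $0 \leq t < \dim L_0$, then there is a prime $\fq$ with $\dim R/\fq \geq \dim L_0 - t$ such that
\[
\depth (L_0)_{\fq} = t \qquad \text{and} \qquad \depth (L_j)_{\fq} \geq t \quad \text{for all } j.
\]
\end{lem}

\begin{proof}
A finitely generated module has finitely many associated primes. By Lemma \ref{avoidance}, we can therefore choose $y_1, \ldots, y_t \in \fm$ one after another so that, for every $j$, the element $y_i$ lies in no non-maximal associated prime of $L_j/(y_1, \ldots, y_{i-1})L_j$.

Put $C = L_0/(y_1, \ldots, y_t)L_0$, and let $\fq$ be a minimal prime of $\Supp_R C$ with $\dim R/\fq = \dim C$. Then $\fq$ contains $y_1, \ldots, y_t$. Factoring out an element of $\fm$ lowers the dimension of a finitely generated module by at most one, so
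\[
\dim R/\fq \geq \dim L_0 - t > 0.
\]
Thus every prime contained in $\fq$ is non-maximal. It follows that $y_i$ lies in no associated prime of $(L_j/(y_1, \ldots, y_{i-1})L_j)_{\fq}$. In other words, $y_1, \ldots, y_t$ is a regular sequence on each $(L_j)_{\fq}$. On $(L_0)_{\fq}$ it is a maximal one, because $C_{\fq}$ is nonzero and of finite length over $R_{\fq}$.
\end{proof}

Such a prime detects a nonzero Bass number of any module built from the $L_j$ by successive extensions.

\begin{lem}\label{union}
Let $M$ be a module over a ring $R$, and suppose that $M$ is the union of finitely generated submodules $M_0 \subseteq M_1 \subseteq \cdots$. Let $\fq$ be a prime and $t \geq 0$ an integer such that $\depth (M_0)_{\fq} = t$ and $\depth (M_j/M_{j-1})_{\fq} \geq t$ for all $j \geq 1$. Then $\mu^t(\fq, M) > 0$.
\end{lem}

\begin{proof}
Write $T^i(X) = \Ext^i_{R_{\fq}}(\kappa(\fq), X_{\fq})$, with $T^{-1} = 0$. For each $j \geq 1$, the first term of the exact sequence
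\[
T^{t-1}(M_j/M_{j-1}) \longrightarrow T^t(M_{j-1}) \longrightarrow T^t(M_j)
\]
vanishes by \eqref{rees}. Hence $T^t(M_0)$ embeds in $\varinjlim T^t(M_j) = T^t(M)$. Finally, $T^t(M_0) \neq 0$, again by \eqref{rees}.
\end{proof}

\section{The lower bound for holonomic $D$-modules}\label{D section}

Over a complete local ring, the last two lemmas apply directly.

\begin{prop}\label{complete}
Let $M$ be a countably generated module over a complete local ring $R$, and put $d = \dim \Supp_R M$. For each integer $t$ with $0 \leq t < d$, there is a prime $\fq$ such that $\dim R/\fq \geq d-t$ and $\mu^t(\fq, M) > 0$.
\end{prop}

\begin{proof}
Write $M$ as a union of finitely generated submodules $M_0 \subseteq M_1 \subseteq \cdots$. A prime $\fp \in \Supp_R M$ with $\dim R/\fp = d$ lies in the support of some $M_j$. After discarding finitely many terms, we may thus assume that $\dim M_0 = d$. Apply Lemma \ref{good prime} to $L_0 = M_0$ and $L_j = M_j/M_{j-1}$ for $j \geq 1$. The resulting prime $\fq$ satisfies $\dim R/\fq \geq d-t$, and $\mu^t(\fq, M) > 0$ by Lemma \ref{union}.
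\end{proof}

\begin{thm}\label{D theorem}
Every countably generated module $M$ over a complete local ring $R$ satisfies
\[
\injdim_R M \geq \dim \Supp_R M - 1.
\]
In particular, this holds for every finitely generated $D$-module, and hence for every holonomic $D$-module, over $R = k[[x_1, \ldots, x_n]]$ with $k$ a field of characteristic zero.
\end{thm}

\begin{proof}
Put $d = \dim \Supp_R M$. The inequality is trivial if $d \leq 0$, and otherwise it follows from Proposition \ref{complete} with $t = d-1$. For the second statement, note that if $m_1, \ldots, m_r$ generate $M$ over $D$, then the countably many elements $\partial^{\alpha} m_i$ generate $M$ over $R$.
\end{proof}

\begin{remark}
The bound is attained by the fraction field of $k[[x]]$, which is injective and has one-dimensional support; see \cite[Remark 6.3]{SZ} for further examples. Completeness cannot be dropped from Theorem \ref{D theorem}: the fraction field of $\mathbb{F}_p[x,y]_{(x,y)}$ is a countable injective module with two-dimensional support. Countable generation alone therefore does not suffice in case (b) of the Main Theorem.
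\end{remark}

\section{The lower bound for $F$-finite $F$-modules}\label{F section}

For $F$-finite $F$-modules we will apply Lemma \ref{good prime} to just two modules, so the ring need not be complete.

\begin{prop}\label{F local}
Let $M$ be an $F$-finite $F$-module over a regular local ring $R$ of characteristic $p>0$, and put $d = \dim \Supp_R M$. For each integer $t$ with $0 \leq t < d$, there is a prime $\fq$ such that $\dim R/\fq \geq d-t$ and $\mu^t(\fq, M) > 0$.
\end{prop}

\begin{proof}
In the notation of \S\ref{F prelim}, let $M_j$ be the image of $\iota_j$. These submodules are finitely generated and form an ascending chain with union $M$. Since $F$ is exact, it identifies $F(M_j)$ with the image of $F(\iota_j)$ in $F(M)$. Hence \eqref{shift} gives $\theta(M_{j+1}) = F(M_j)$, and the quotients $L_j = M_j/M_{j-1}$ satisfy
\begin{equation}\label{recursion}
L_{j+1} \cong F(M_j)/F(M_{j-1}) \cong F(L_j) \qquad (j \geq 1).
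\end{equation}
Discarding finitely many of the first $M_j$ and renumbering preserves \eqref{recursion}. As in the proof of Proposition \ref{complete}, we may therefore assume that $\dim M_0 = d$.

Lemma \ref{good prime}, applied to the two modules $L_0 = M_0$ and $L_1$, gives a prime $\fq$ with
\[
\dim R/\fq \geq d-t, \qquad \depth (M_0)_{\fq} = t, \qquad \depth (L_1)_{\fq} \geq t.
\]
The functor $F$ over $R_{\fq}$ does not lower depth. Indeed, let $y_1, \ldots, y_t$ be regular on a finitely generated $R_{\fq}$-module $L$. Applying the exact functor $F$ to multiplication by $y_i$ on $L/(y_1, \ldots, y_{i-1})L$ shows that $y_i^p$ acts injectively on $F(L)/(y_1^p, \ldots, y_{i-1}^p)F(L)$. Thus $y_1^p, \ldots, y_t^p$ is regular on $F(L)$.

Localizing \eqref{recursion} at $\fq$, we conclude that $\depth (L_j)_{\fq} \geq t$ for all $j \geq 1$. By Lemma \ref{union}, $\mu^t(\fq, M) > 0$.
\end{proof}

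\begin{thm}\label{F theorem}
Every $F$-finite $F$-module $M$ over a noetherian regular ring $R$ of characteristic $p>0$ satisfies
\[
\injdim_R M \geq \dim \Supp_R M - 1.
\]
\end{thm}

\begin{proof}
The inequality is trivial if $\dim \Supp_R M \leq 0$. Otherwise, let $\fp_0 \subsetneq \cdots \subsetneq \fp_s = \fp$ be any chain in $\Supp_R M$ with $s \geq 1$. The support of the $F$-finite $F$-module $M_{\fp}$ over $R_{\fp}$ has dimension at least $s$. Proposition \ref{F local} with $t = s-1$ yields a prime $\fq \subseteq \fp$ such that
\[
\mu^{s-1}(\fq, M) = \mu^{s-1}(\fq R_{\fp}, M_{\fp}) > 0.
\]
Hence $\injdim_R M \geq s-1$. Taking the supremum over all chains proves the theorem, whether or not $\dim \Supp_R M$ is finite.
\end{proof}

This completes the proof of the Main Theorem. Because the primes we have produced are not maximal, we also obtain a positive answer to \cite[Question 7.3]{SZ} and to its analogue for $D$-modules. This is the only place where we use the upper bound \eqref{upper}.

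\begin{cor}\label{question}
Let $R$ and $M \neq 0$ be as in the Main Theorem, with $(R,\fm)$ local, and put $t = \injdim_R M$. If $\mu^t(\fq, M) = 0$ for every prime $\fq \neq \fm$, then $t = \dim \Supp_R M$.
\end{cor}

\begin{proof}
By \eqref{upper}, $t \leq \dim \Supp_R M$. If this inequality were strict, Proposition \ref{complete} or Proposition \ref{F local} would give a prime $\fq$ with $\dim R/\fq > 0$ and $\mu^t(\fq, M) > 0$, contrary to the hypothesis.
\end{proof}

\end{document}
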